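# A short proof of Sznitman's bulk deviation theorem for random interlacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sznitman found the exponential cost for the spatial average of a bounded, non-decreasing local function of the occupation times of random interlacements to exceed its mean. We give a short proof based on the isomorphism with the Gaussian free field. For exponential observables, the squared field that the isomorphism adds to the occupation times can be divided out, and such observables approximate all others. The proof gives a full large deviation principle, without monotonicity or boundedness.

## 1. Results

Fix $d\ge3$ and $u>0$. Let $L^t=(L^t_x)_{x\in\mathbb Z^d}$ be the occupation times of continuous-time random interlacements at level $t$, and put $L=L^u$.

Let $D\subset\mathbb R^d$ be compact, with $|D|>0$ and $|\partial D|=0$. This includes the cubes and smooth domains of [Sz]. Put $D_N=(ND)\cap\mathbb Z^d$, and write $\operatorname{Av}_x$ for the average over $x\in D_N$.

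Fix $K=\{-R,\dots,R\}^d$. A *local function* is a Borel function $F:[0,\infty)^K\to\mathbb R$. We apply it to a field by restricting the field to $K$. With $\tau_x\ell=(\ell_{x+y})_y$, define
$$
S_N(F,\ell)=\operatorname{Av}_xF(\tau_x\ell),\qquad \theta_F(t)=\mathbb E F(L^t).
$$

Put $p=d/(d-2)$ and $\dot H^1=\{\varphi\in L^{2p}(\mathbb R^d):\nabla\varphi\in L^2\}$. This is the space called $D^1(\mathbb R^d)$ in [Sz] and [LL], and it is the completion of $C_c^\infty$ in the norm $\|\nabla\varphi\|_2$. For $\varphi\in\dot H^1$, set
$$
J(\varphi)=\frac1{2d}\int_{\mathbb R^d}|\nabla\varphi|^2,\qquad
\Theta_F(\varphi)=\frac1{|D|}\int_D\theta_F\big((\sqrt u+\varphi)^2\big).
$$

**Theorem 1** (Sznitman [Sz, (0.8) and Corollary 5.9]). *Let $F$ be a bounded local function, non-decreasing in each variable, with $F(0)=0$ and $F\not\equiv0$. If $\theta_F(u)<\nu<\sup\theta_F$, then*
$$
\begin{aligned}
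\lim_{N\to\infty}N^{2-d}\log\mathbb P[S_N(F,L)>\nu]
&=-\inf\{J(\varphi):\varphi\in C_c^\infty,\ \varphi\ge0,\ \Theta_F(\varphi)>\nu\}\\
&=-\min\{J(\varphi):\varphi\in\dot H^1,\ \varphi\ge0,\ \Theta_F(\varphi)=\nu\}.
\end{aligned}
$$
*The condition $\varphi\ge0$ can be dropped in both expressions.*

### Previous work

To my knowledge, the only proof of Theorem 1 is the original one. It decomposes the interlacement into excursions from boxes of side $N^{2/d}(\log N)^{1/d}$, decouples them by soft local times, and proves super-exponential bounds on the number of bad boxes. The upper bound then needs a coarse graining and exponential moment estimates for potentials built from a discrete obstacle problem. The lower bound combines the bad-box estimates with the tilted interlacements of [LS1]. The upper bounds for deficit events and for unbounded $F$ are left open [Sz, Remarks 4.6 and 5.5].

Chiarini and Nitzschner [CN] proved the analogous lower bound for a single random walk, using mesoscopic couplings. For the related disconnection problem, Li [Li] recently gave a short derivation of the random walk lower bound, with the interlacement bound as an input.

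Earlier, Li and Sznitman [LS2] had proved a large deviation principle for the occupation-time profile, which covers linear observables. They noted that it resembles the theorem of Bolthausen and Deuschel [BD] for the free field, in line with the isomorphism theorem of [Sz1].

### What is new

We give a short proof of the following stronger result. It uses no result of [Sz] and no earlier large deviation theorem.

**Theorem 2.** *Let $F$ be a local function such that*
$$
F\text{ is bounded on bounded sets, and }F(\ell)=o(|\ell|^{p})\text{ as }|\ell|\to\infty. \tag{1}
$$
*Then $S_N(F,L)$ satisfies the large deviation principle on $\mathbb R$ with speed $N^{d-2}$ and good rate function*
$$
I(s)=\min\{J(\varphi):\varphi\in\dot H^1,\ \Theta_F(\varphi)=s\},\qquad \min\emptyset=\infty.
$$

This settles the two cases left open in [Sz].

**Corollary 3.** *Theorem 1 holds with boundedness replaced by (1), and so in particular for $F$ of linear growth. For the same functions $F$, if $0<\nu<\theta_F(u)$, then*
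$$
\lim_{N\to\infty}N^{2-d}\log\mathbb P[S_N(F,L)<\nu]
=-\min\{J(\varphi):\varphi\in\dot H^1,\ -\sqrt u\le\varphi\le0,\ \Theta_F(\varphi)=\nu\}.
$$

The isomorphism theorem says that $L+\xi^2$ has the law of $(\xi+\sqrt u)^2$, where $\xi$ is an independent free field. The obstacle is that $\xi^2$ is of the same order as $L$. However, if $F$ is an exponential, then $F(L+\xi^2)=F(L)F(\xi^2)$. In a spatial average, the second factor can be replaced by its mean, *whatever the configuration $L$*. This observation (Lemma 4) reduces the problem to a Gaussian one. No excursions, decoupling, mesoscopic scale or coarse graining are needed.

The other ideas have precedents. Castell [Ca] combined an isomorphism theorem with Gaussian concentration to study self-intersection local times. Deriving large deviation upper bounds from Gaussian isoperimetry follows Ledoux [Le]. The change of measure in Section 5 is that of [LS1].

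## 2. Standard tools

Constants $c,C>0$ may depend on the fixed data, but never on $N$. Products and squares of fields are pointwise, and $\langle\cdot,\cdot\rangle$ is the $\ell^2$ inner product. Since $|\partial D|=0$, we have $|D_N|\sim|D|N^d$, and only $o(N^d)$ sites lie within any fixed distance of $N\partial D$.

### Energy

For finitely supported $h:\mathbb Z^d\to\mathbb R$, put
$$
(\Delta h)_x=\frac1{2d}\sum_{y\sim x}(h_y-h_x),\qquad
\mathcal E(h)=-\langle h,\Delta h\rangle=\frac1{2d}\sum_{\text{edges }\{x,y\}}(h_x-h_y)^2.
$$
We use the energy balls
$$
B_a=\{\varphi\in\dot H^1:J(\varphi)\le a\},\qquad
B_{a,N}=\{h\text{ finitely supported}:\mathcal E(h)\le aN^{d-2}\}.
$$
Sobolev's inequality states that $\|\varphi\|_{2p}^2\le CJ(\varphi)$, and by Rellich's theorem $B_a$ is compact in $L^2_{\rm loc}$ [LL, Chapter 8].

Let $\varphi_h$ be the multilinear interpolation of $x/N\mapsto h_x$. On a cell of $N^{-1}\mathbb Z^d$, the function $N^{-1}\partial_i\varphi_h$ is a convex combination of the increments of $h$ along the $2^{d-1}$ edges in direction $i$. Each weight has mean $2^{1-d}$ over the cell, and each edge lies in $2^{d-1}$ cells. Jensen's inequality therefore gives
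$$
J(\varphi_h)\le N^{2-d}\mathcal E(h). \tag{2}
$$
Take $N=1$, and recall that all norms on the multilinear functions on a cube are equivalent. This gives the discrete Sobolev inequality, and then Hölder's inequality gives its local form for finite $\Lambda\subset\mathbb Z^d$:
$$
\|h\|_{2p}^2\le C\mathcal E(h),\qquad \sum_{x\in\Lambda}h_x^2\le C|\Lambda|^{2/d}\mathcal E(h). \tag{3}
$$
By (3) and Cauchy–Schwarz, every $h\in B_{a,N}$ satisfies
$$
\operatorname{Av}_xh_x^2\le C_a,\qquad \operatorname{Av}_x|h_{x+z}-h_x|\le C_{a,z}/N\quad(z\in\mathbb Z^d). \tag{4}
$$

Let $g$ be the Green function of $-\Delta$, so that $0\le g(x,y)\le C(1+|x-y|)^{2-d}$. For finite $\Lambda$, let $G=G_\Lambda$ be the positive definite matrix $(g(x,y))_{x,y\in\Lambda}$. The Dirichlet principle reads
$$
\langle k,G^{-1}k\rangle=\inf\{\mathcal E(h):h\text{ finitely supported},\ h|_\Lambda=k\}. \tag{5}
$$

### The free field

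Let $\xi$ be the centered Gaussian field with covariance $g/2$, independent of the interlacements. On $\Lambda$ it has density proportional to $e^{-\langle k,G^{-1}k\rangle}$, and it can be written as $G^{1/2}Z/\sqrt2$ with $Z$ standard Gaussian.

The field is stationary. As $|x|\to\infty$, the joint law of $\xi|_K$ and $(\tau_x\xi)|_K$ converges to the product law. Hence, for bounded continuous $H:\mathbb R^K\to\mathbb R$,
$$
\operatorname{Cov}\big(H(\xi),H(\tau_x\xi)\big)\to0\qquad(|x|\to\infty). \tag{6}
$$

The Gaussian isoperimetric inequality of Borell and Sudakov–Tsirelson (see [Bo, Le]) implies that $\mathbb P[\operatorname{dist}(Z,A)\ge\sqrt{2r}]\le e^{-r}$ whenever $\mathbb P[Z\in A]\ge\frac12$. By (5), it takes the following form.

**(G)** *Let $A$ be a Borel set of fields, depending on finitely many coordinates, with $\mathbb P[\xi\in A]\ge\frac12$. Then, outside an event of probability at most $e^{-aN^{d-2}}$, one can write $\xi=\psi+h$ with $\psi\in A$ and $h\in B_{a,N}$.*

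### Interlacements

On a finite set $\Lambda$, the field $L^t$ is the total occupation time of a Poisson cloud of independent simple random walks with unit jump rate. Their starting points have intensity $t\mu$, where $\mu=G^{-1}1$ is the equilibrium measure of $\Lambda$. The isomorphism theorem [Sz1, Theorem 0.1] states that
$$
L^{t^2}+\xi^2\ \overset{\rm law}{=}\ (\xi+t)^2\qquad(t\in\mathbb R). \tag{7}
$$

We recall why this holds. Let $V\in\mathbb R^\Lambda$ be small, and view it also as a diagonal matrix. The exponential formula for Poisson processes and Kac's moment formula give
$$
\log\mathbb Ee^{\langle V,L^{t^2}\rangle}=t^2\sum_{n\ge1}\langle\mu,(GV)^n1\rangle=t^2\langle V,(\mathrm{Id}-GV)^{-1}1\rangle.
$$
Completing the square gives the same value for $\log\mathbb Ee^{\langle V,(\xi+t)^2\rangle}-\log\mathbb Ee^{\langle V,\xi^2\rangle}$, and (7) follows.

## 3. Dividing out the free field

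We shall prove the following two bounds for all $a,\delta>0$ and $\varphi\in\dot H^1$:
$$
\limsup_N N^{2-d}\log\mathbb P\big[\operatorname{dist}\big(S_N(F,L),\Theta_F(B_a)\big)>\delta\big]\le-a, \tag{UB}
$$
$$
\liminf_N N^{2-d}\log\mathbb P\big[|S_N(F,L)-\Theta_F(\varphi)|\le\delta\big]\ge-J(\varphi). \tag{LB}
$$

In Sections 3–5, $F$ is an *exponential polynomial*, that is, a finite sum
$$
F=\sum_v\alpha_ve_v,\qquad e_v(\ell)=e^{-\langle v,\ell\rangle},\quad v\in[0,\infty)^K,\ \alpha_v\in\mathbb R.
$$
Define
$$
\widehat F=\sum_v\frac{\alpha_v}{c_v}\,e_v,\qquad c_v=\mathbb Ee_v(\xi^2)>0.
$$
The map $\psi\mapsto\widehat F(\ell+\psi^2)$ is bounded and Lipschitz on $\mathbb R^K$, uniformly in $\ell\ge0$.

**Lemma 4.** *For every $t\in\mathbb R$, we have $\mathbb E\widehat F((\xi+t)^2)=\theta_F(t^2)$. Moreover,*
$$
\sup_{\ell\in[0,\infty)^{\mathbb Z^d}}\mathbb E\big|S_N(\widehat F,\ell+\xi^2)-S_N(F,\ell)\big|\longrightarrow0. \tag{8}
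$$

*Proof.* By linearity we may take $F=e_v$. Then $\widehat F(\ell+\xi^2)=F(\ell)H(\xi)$, where $H(\xi)=e_v(\xi^2)/c_v$ has mean one. The first claim follows from (7) and independence.

The difference in (8) equals $\operatorname{Av}_xF(\tau_x\ell)(H(\tau_x\xi)-1)$. Since $0\le F\le1$, its second moment is at most
$$
|D_N|^{-2}\sum_{x,y\in D_N}\big|\operatorname{Cov}\big(H(\tau_x\xi),H(\tau_y\xi)\big)\big|.
$$
This does not depend on $\ell$, and it tends to zero by (6). ∎

The first claim shows that $t\mapsto\theta_F(t^2)$ is bounded and Lipschitz. In particular, $\Theta_F$ is continuous for $L^2_{\rm loc}$ convergence. Its discrete version is
$$
\Theta^N_F(h)=\operatorname{Av}_x\theta_F\big((\sqrt u+h_x)^2\big).
$$
On the cell $(x+[0,1]^d)/N$ we have $|\varphi_h-h_x|\le\sum_{z\in\{0,1\}^d}|h_{x+z}-h_x|$. So (4) and $|\partial D|=0$ give
$$
\sup_{h\in B_{a,N}}\big|\Theta^N_F(h)-\Theta_F(\varphi_h)\big|\longrightarrow0. \tag{9}
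$$

Next we show that the law of large numbers for the free field holds uniformly over shifts in $B_{a,N}$.

**Lemma 5.** *Fix $a>0$ and put*
$$
\Gamma_N(\psi)=\sup_{h\in B_{a,N}}\big|S_N\big(\widehat F,(\psi+\sqrt u+h)^2\big)-\Theta^N_F(h)\big|.
$$
*Then $\mathbb E\Gamma_N(\xi)\to0$.*

*Proof.* Note that $\Gamma_N$ is a Lipschitz function of finitely many coordinates. For $\psi\in\mathbb R^K$ and $t\in\mathbb R$, let
$$
U(\psi,t)=\widehat F\big((\psi+\sqrt u+t)^2\big)-\theta_F\big((\sqrt u+t)^2\big).
$$
This function is bounded and Lipschitz, and $\mathbb EU(\xi,t)=0$ by Lemma 4.

Fix $y\in\mathbb Z^d$. In the averages defining $\Gamma_N$, replace the summand at $x$ by the summand at $x+y$. This changes the averages by $o(1)$. Then replace the values of $h$ on $x+y+K$ by the single value $h_x$. By (4), this changes them by $O(1/N)$. Thus, uniformly in $\psi$ and $h\in B_{a,N}$,
$$
S_N\big(\widehat F,(\psi+\sqrt u+h)^2\big)-\Theta^N_F(h)=\operatorname{Av}_xU(\tau_{x+y}\psi,h_x)+o(1).
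$$

Average this over $y$ in a fixed cube $Q\subset\mathbb Z^d$. By (4), the fraction of $x\in D_N$ with $|h_x|>M$ is at most $C_a/M^2$. By stationarity,
$$
\limsup_N\mathbb E\Gamma_N(\xi)\le\mathbb E\sup_{|t|\le M}\Big|\frac1{|Q|}\sum_{y\in Q}U(\tau_y\xi,t)\Big|+\frac{C}{M^2},
$$
with $C$ independent of $Q$ and $M$.

As $Q$ grows, the average over $Q$ tends to zero in $L^2$ for each $t$, by (6). It is Lipschitz in $t$ with a fixed constant, so a finite net of $[-M,M]$ shows that the expected supremum tends to zero too. Finally let $M\to\infty$. ∎

## 4. The upper bound for exponential polynomials

Fix $a,\delta>0$ and let $N$ be large. By Lemma 5, we may apply (G) to $A=\{\Gamma_N\le\delta/4\}$. So, outside an event of probability at most $e^{-aN^{d-2}}$, the variable $S_N(\widehat F,(\xi+\sqrt u)^2)$ is within $\delta/4$ of $\Theta^N_F(h)$ for some $h\in B_{a,N}$. By (2) and (9), it is then within $\delta/2$ of $\Theta_F(B_a)$. The isomorphism (7) gives
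$$
\mathbb P\big[\operatorname{dist}\big(S_N(\widehat F,L+\xi^2),\Theta_F(B_a)\big)>\delta/2\big]\le e^{-aN^{d-2}}.
$$

Now condition on $L$. Whatever its value, (8) shows that $|S_N(\widehat F,L+\xi^2)-S_N(F,L)|\le\delta/2$ with conditional probability at least $\frac12$. Therefore
$$
\tfrac12\,\mathbb P\big[\operatorname{dist}\big(S_N(F,L),\Theta_F(B_a)\big)>\delta\big]\le e^{-aN^{d-2}}.
$$
This proves (UB). ∎

## 5. The lower bound for exponential polynomials

Both $J$ and $\Theta_F$ are continuous on $\dot H^1$, so it suffices to prove (LB) for $\varphi\in C_c^\infty$. Replacing $\varphi$ by $|\sqrt u+\varphi|-\sqrt u$ changes neither $J$ nor $\Theta_F$. After mollifying and multiplying by a constant slightly less than one, we may therefore assume that
$$
\varphi\in C_c^\infty,\qquad \inf(\sqrt u+\varphi)>0.
$$

On $\mathbb Z^d$, define
$$
h=\varphi(\cdot/N),\qquad f=\sqrt u+h,\qquad V=-\Delta h/f.
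$$
Then $c\le f\le C$ and $|V|\le CN^{-2}$. Riemann sums give $N^{2-d}\mathcal E(h)\to J(\varphi)$ and $\Theta^N_F(h)\to\Theta_F(\varphi)$.

We restrict all random fields to a box $\Lambda$ of side $O(N)$ that contains $D_N+K$ and the supports of $h$ and $V$. Since $Vf=-\Delta h$ and $\sum_x(\Delta h)_x=0$, we have
$$
G^{-1}h=Vf\ \text{ on }\Lambda,\qquad \langle V,f^2\rangle=\langle Vf,h\rangle=\mathcal E(h). \tag{10}
$$
We shall tilt both sides of (7) by $e^{\langle V,\cdot\rangle}$.

**Step 1: the tilt hardly changes the centered field.** For finitely supported $k$, expanding the squares gives the ground state identity
$$
\mathcal E(k)-\langle V,k^2\rangle=\frac1{2d}\sum_{\text{edges }\{x,y\}}f_xf_y\Big(\frac{k_x}{f_x}-\frac{k_y}{f_y}\Big)^2.
$$
By (3) applied to $k/f$, the right side is at least $cN^{-2}\sum_\Lambda k_x^2$, and hence at least $c_0\langle V,k^2\rangle$ for some $c_0>0$ independent of $N$. By (5), $(1+c_0)V\le G^{-1}$ as quadratic forms. So all eigenvalues of $T=G^{1/2}VG^{1/2}$ are at most $(1+c_0)^{-1}$.

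It follows that $\mathbb Ee^{\langle V,\xi^2\rangle}<\infty$. Tilting the law of $\xi$ by $e^{\langle V,\xi^2\rangle}$ and normalizing gives the law of a centered Gaussian field $\widetilde\xi$ with covariance $\frac12(G^{-1}-V)^{-1}$. Couple the two fields by
$$
\xi=G^{1/2}Z/\sqrt2,\qquad \widetilde\xi=G^{1/2}(\mathrm{Id}-T)^{-1/2}Z/\sqrt2.
$$
We have $|(1-s)^{-1/2}-1|\le C|s|$ for $s\le(1+c_0)^{-1}$. The bound on $g$ gives $\|G\|\le CN^2$, and $\sum_{y\in\Lambda}g(x,y)^2\le CN$ for $x\in\Lambda$. Hence
$$
\mathbb E\sum_{x\in\Lambda}(\widetilde\xi_x-\xi_x)^2\le C\|G\|\operatorname{tr}T^2
=C\|G\|\sum_{x,y\in\Lambda}V_xV_y\,g(x,y)^2\le CN^{d-1}. \tag{11}
$$

**Step 2: the tilted isomorphism.** By (10), every $k\in\mathbb R^\Lambda$ satisfies
$$
\langle V,(f+k)^2\rangle-\langle h+k,G^{-1}(h+k)\rangle=\langle V,k^2\rangle-\langle k,G^{-1}k\rangle.
$$
Use (7), and then substitute $\xi=h+k$ in the Gaussian integral. For every Borel function $\Phi\ge0$, this gives
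$$
\mathbb E\big[\Phi(L+\xi^2)\,e^{\langle V,L\rangle}e^{\langle V,\xi^2\rangle}\big]
=\mathbb E\big[\Phi\big((\xi+f)^2\big)\,e^{\langle V,\xi^2\rangle}\big].
$$
Taking $\Phi=1$ shows that $\widetilde{\mathbb P}=e^{\langle V,L\rangle}\mathbb P$ is a probability measure. Let $\widetilde L$ have the law of $L$ under $\widetilde{\mathbb P}$ and be independent of $(\xi,\widetilde\xi)$. The last identity says that
$$
\widetilde L+\widetilde\xi^{\,2}\ \overset{\rm law}{=}\ (\widetilde\xi+f)^2. \tag{12}
$$
In particular $\mathbb E\widetilde L_x=f_x^2$. By (10), the relative entropy of $\widetilde{\mathbb P}$ with respect to $\mathbb P$ is $\mathbb E\langle V,\widetilde L\rangle=\mathcal E(h)$.

**Step 3: the deviation is typical under the tilt.** Write $X_N\approx Y_N$ if $\mathbb E|X_N-Y_N|\to0$. Then
$$
\begin{aligned}
S_N(F,\widetilde L)
&\approx S_N(\widehat F,\widetilde L+\xi^2)&&\text{by (8)}\\
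&\approx S_N(\widehat F,\widetilde L+\widetilde\xi^{\,2})&&\text{by (11)}\\
&\overset{\rm law}{=}S_N\big(\widehat F,(\widetilde\xi+f)^2\big)&&\text{by (12)}\\
&\approx S_N\big(\widehat F,(\xi+f)^2\big)&&\text{by (11)}\\
&\approx\Theta^N_F(h)\longrightarrow\Theta_F(\varphi)&&\text{by Lemma 5.}
\end{aligned}
$$
Both uses of (11) rely on the uniform Lipschitz bound for $\psi\mapsto\widehat F(\ell+\psi^2)$.

Thus the event $E_N=\{|S_N(F,L)-\Theta_F(\varphi)|\le\delta\}$ satisfies $\widetilde{\mathbb P}[E_N]\to1$. The relative entropy inequality gives
$$
\log\mathbb P[E_N]\ge-\frac{\mathcal E(h)+\log2}{\widetilde{\mathbb P}[E_N]},
$$
and (LB) follows. ∎

## 6. General observables: proof of Theorem 2

Now let $F$ satisfy (1). Its discontinuities are handled by the randomness of the holding times, and its growth by the Sobolev inequality.

**Lemma 6.** *For all $a,\delta>0$ there is an exponential polynomial $F'$ such that $|\Theta_F-\Theta_{F'}|\le\delta$ on $B_a$ and, for large $N$,*
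$$
\mathbb P\big[|S_N(F,L)-S_N(F',L)|>\delta\big]\le2e^{-aN^{d-2}}.
$$

*Proof.* Put $w(\ell)=1+\sum_{y\in K}\ell_y^p$, and let $\lambda$ be the Radon measure $(\delta_0+\mathrm{Leb})^{\otimes K}$ on $[0,\infty)^K$. Given $\varepsilon>0$, make three choices.

- By (1), choose $M$ so that the bounded function $F_1=F1_{[0,M]^K}$ satisfies $|F-F_1|\le\varepsilon w$.
- Choose $F_2\in C_c([0,\infty)^K)$ so that the bounded function $\rho=|F_1-F_2|$ satisfies $\int\rho\,d\lambda\le\varepsilon$.
- By the Weierstrass theorem in the variables $e^{-\ell_y}\in[0,1]$, choose an exponential polynomial $F'$ with $|F_2-F'|\le\varepsilon$ everywhere.

Then
$$
|F-F'|\le\rho+2\varepsilon w. \tag{13}
$$

*The term $\rho$.* Condition on the numbers $n_x$ of visits of the interlacement to the sites $x$. The variables $L^t_x$ are then independent, and $L^t_x$ is a sum of $n_x$ standard exponential variables. Its law is either $\delta_0$ or has density $e^{-s}s^{n_x-1}/(n_x-1)!\le1$. Hence the conditional law of $(\tau_xL^t)|_K$ is bounded above by $\lambda$, and $\rho(\tau_xL^t)$ has conditional mean at most $\varepsilon$.

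As $x$ runs over one residue class modulo $(2R+1)\mathbb Z^d$, the bounded variables $\rho(\tau_xL)$ are conditionally independent. Applying Hoeffding's inequality to each of the $|K|$ classes, we obtain
$$
\theta_\rho\le\varepsilon,\qquad \mathbb P[S_N(\rho,L)>2\varepsilon]\le|K|e^{-c_\varepsilon N^d}. \tag{14}
$$

*The term $w$.* Apply (G) to the set
$$
A=\big\{\psi:S_N\big(w,(\psi+\sqrt u)^2\big)\le2\,\mathbb Ew\big((\xi+\sqrt u)^2\big)\big\},
$$
which has probability at least $\frac12$ by Markov's inequality. By (3), every $h\in B_{a,N}$ satisfies $\sum_x|h_x|^{2p}\le Ca^pN^d$. So $S_N(w,(\xi+\sqrt u)^2)\le C_a$ outside an event of probability at most $e^{-aN^{d-2}}$.

By (7), the field $L^{t^2}$ is stochastically dominated by $(\xi+t)^2$. Since $w$ is increasing,
$$
\theta_w(t^2)\le C(1+|t|^{2p}),\qquad \mathbb P[S_N(w,L)>C_a]\le e^{-aN^{d-2}}. \tag{15}
$$
The constants in (15) do not depend on $\varepsilon$.

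*Conclusion.* By (13)–(15),
$$
|\theta_F(t^2)-\theta_{F'}(t^2)|\le C\varepsilon(1+|t|^{2p}).
$$
As $\varepsilon$ is arbitrary, $\theta_F$ is finite and continuous, and $\Theta_F$ is well defined. By Sobolev's inequality, $|\Theta_F-\Theta_{F'}|\le C'_a\varepsilon$ on $B_a$.

For large $N$, (13)–(15) also give $|S_N(F,L)-S_N(F',L)|\le2\varepsilon(1+C_a)$ outside an event of probability at most $2e^{-aN^{d-2}}$. Take $\varepsilon$ small. ∎

*Proof of Theorem 2.* By Lemma 6, the bounds (UB) and (LB) for $F'$ imply the same bounds for $F$, with $3\delta$ in place of $\delta$. For (LB), choose $a>J(\varphi)$, so that the exceptional event in Lemma 6 is negligible.

Lemma 6 also shows that, on each compact set $B_a$, the map $\Theta_F$ is a uniform limit of $L^2_{\rm loc}$-continuous maps. It is therefore continuous on $B_a$. Hence the minimum defining $I$ is attained when the constraint can be met, and $\{I\le a\}=\Theta_F(B_a)$ is compact.

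If $E\subset\mathbb R$ is closed and $0<a<\inf_EI$, then $E$ is at positive distance from $\Theta_F(B_a)$. So (UB) gives the upper bound for closed sets. The lower bound for open sets is immediate from (LB). ∎

## 7. Proof of Theorem 1 and Corollary 3

Let $F$ satisfy (1) and be non-decreasing, with $F(0)=0$ and $F\not\equiv0$. We drop the subscript $F$. By Section 6, $\Theta$ is continuous on each compact set $B_a$, and hence norm-continuous on $\dot H^1$.

We first check that $\theta$ is strictly increasing. For $t>0$, all coordinates of $L^t|_K$ exceed any given number with positive probability, so $\theta(t)>0$. The field $L^{s+t}$ is the sum of $L^s$ and an independent copy of $L^t$. Therefore
$$
\theta(s+t)-\theta(s)\ge\mathbb P\big[L^s|_K=0\big]\,\theta(t)>0.
$$

Fix a non-negative $\chi\in C_c^\infty$ that equals $1$ on $D$.

**Excess.** Let $\theta(u)<\nu<\sup\theta$, and put $m=\inf\{J(\varphi):\Theta(\varphi)\ge\nu\}$. Large multiples of $\chi$ satisfy the constraint, so a minimizer $\varphi$ exists by compactness. Replacing it by $|\varphi|$, we may assume $\varphi\ge0$.

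We have $\varphi\ne0$, because $\Theta(0)=\theta(u)<\nu$. It follows that $\Theta(\varphi)=\nu$, since otherwise $t\varphi$ would do better for some $t<1$.

Strict monotonicity gives $\Theta(\varphi+\varepsilon\chi)>\nu$ for every $\varepsilon>0$. Moreover, $\varphi+\varepsilon\chi$ is a limit in $\dot H^1$ of non-negative functions in $C_c^\infty$, by cutting off and mollifying. Letting $\varepsilon\to0$, we see that the infimum and the minimum in Theorem 1 both equal $m$, with or without the sign condition. We also see that
$$
\inf_{[\nu,\infty)}I=\inf_{(\nu,\infty)}I=m.
$$
By Theorem 2, the limit in Theorem 1 exists and equals $-m$. This proves Theorem 1 and the first assertion of Corollary 3.

**Deficit.** Let $0<\nu<\theta(u)$, and put $m'=\inf\{J(\varphi):\Theta(\varphi)\le\nu\}$. The function $-\sqrt u\,\chi$ satisfies the constraint, so a minimizer $\varphi$ exists. Truncating its values to $[-\sqrt u,0]$ increases neither $J$ nor $\Theta$, so we may assume $-\sqrt u\le\varphi\le0$. As before, $\Theta(\varphi)=\nu$.

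Since $\nu>0$, we have $\varphi>-\sqrt u$ on a subset of $D$ of positive measure. Hence $\varphi_\varepsilon=\max(\varphi-\varepsilon\chi,-\sqrt u)$ satisfies $\Theta(\varphi_\varepsilon)<\nu$, while $J(\varphi_\varepsilon)\le J(\varphi-\varepsilon\chi)\to m'$ as $\varepsilon\to0$. Thus
$$
\inf_{(-\infty,\nu]}I=\inf_{(-\infty,\nu)}I=m',
$$
and Theorem 2 completes the proof. ∎
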